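\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\mN}{\mathcal{N}}
\newcommand{\oT}{\overline{T}}
\newcommand{\eop}{\hfill$\blacksquare$}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title{A Short Proof of the Equivalence of LP Relaxation and
Max-Product for Weighted Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Max-product belief propagation is a message-passing heuristic whose
behavior on graphs with cycles is seldom known exactly. Maximum weight
matching is an exception. Assuming unique optima, Sanghavi showed that
\begin{enumerate}
\item a tight LP relaxation forces max-product to converge to the
  optimal matching, and
\item a loose one prevents it from converging at all.
\end{enumerate}

We give a short proof of both statements. Once an optimal dual
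solution is subtracted from the messages, each follows by induction on
time from the update rule and complementary slackness. The proof needs
no alternating paths, blossoms or graph covers, and never considers a
matching on a computation tree. It retains the convergence time
$2w_{\max}/\epsilon$ and covers asynchronous updates.
\end{abstract}

\section{Introduction}

Message-passing algorithms are exact on trees. The usual way to study
them on a graph with cycles is therefore to unroll the graph into a
computation tree, and to ask how optimal solutions on that tree relate
to optimal solutions on the graph. Bayati, Shah and Sharma \cite{bss}
did this for bipartite matching. Sanghavi \cite{san} treated arbitrary
graphs and obtained the following, assuming unique optima.
\begin{enumerate}
\item When the LP relaxation is tight, max-product finds the optimal
  matching in $2w_{\max}/\epsilon$ steps. Here $w_{\max}$ is the
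  largest weight and $\epsilon$ is a gap in the dual constraints.
\item When the LP relaxation is loose, max-product fails to converge.
\end{enumerate}

In \cite{san} the first statement is proved by an exchange along an
alternating path in the tree. The second needs a structure theorem on
blossoms and a local optimality theorem for max-product. The simplest
later proof known to us is that of Sanghavi, Malioutov and Willsky
\cite{smw}. It avoids blossoms, and in each direction has three
stages: identify the beliefs with optimal matchings on the tree, build
an alternating path there, and project the path to a perturbation of
the LP optimum, whose feasibility must be checked. Bayati, Borgs,
Chayes and Zecchina \cite{bbcz} and Park and Shin \cite{ps} take the
path method to more general problems. Graph covers are used in
\cite{bbcz} and by Even and Halabi \cite{eh}.

In this paper we dispense with all three stages, by comparing each
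message that node $i$ sends with the dual variable $z_i$. The proof
has three features.
\begin{enumerate}
\item Both directions come from one recursion on the original graph,
  equation (\ref{eq:r}), and each step of the argument looks at a
  single node.
\item The only outside theorem it uses is LP duality.
\item It yields the full result. The convergence time holds for every
  update schedule, and in the loose case some belief is strictly wrong
  at every second step.
\end{enumerate}

Several ingredients are borrowed. The scalar form of the updates is
standard \cite{bss,bbcz}, as is the bracketing by odd and even
iterates in Lemma \ref{lem:async} \cite{gns,ss}. The use of a dual gap
comes from \cite{san}, and our induction for Theorem \ref{thm:tight}
is a local form of the sum along a path taken there. The conclusion of
Proposition \ref{prop:parity} about beliefs is due to \cite{smw}, and
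the alternation between $x>0$ and $x<1$ behind it appears in the tree
arguments of \cite{smw,ss}. Dual optima have also been constructed
from \emph{fixed points} of max-product and related dynamics
\cite{kan,bbckm}. What we have not seen before is the use of a dual
optimum to bound the individual messages at every time, and the
resulting proof.

\section{Weighted Matching and its LP Relaxation}

Let $G=(V,E)$ be a finite simple graph with weights $w_e\geq0$. Write
$\mN(i)$ for the set of neighbors of $i$, and $w_{\max}=\max_e w_e$.
The LP relaxation of maximum weight matching and its dual are
\begin{align*}
\max\ \sum_e w_ex_e &\quad\text{s.t.}\quad
  \sum_{j\in\mN(i)}x_{ij}\leq1,\quad x\geq0,\\
\min\ \sum_i z_i &\quad\text{s.t.}\quad
  z_i+z_j\geq w_{ij},\quad z\geq0.
\end{align*}
The integral feasible $x$ are the matchings. Given $x$, a node is
\emph{saturated} if its constraint holds with equality, and an edge is
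\emph{fractional} if $0<x_e<1$. Given $z$, the \emph{slack} of an edge
is
\[
s_{ij}=z_i+z_j-w_{ij}\geq0.
\]
We use LP duality in the following textbook form \cite{sch}.

\begin{lemma}[complementary slackness]\label{lem:cs}
For any real weights, both programs have optimal solutions. Feasible
$x$ and $z$ are both optimal if and only if $s_e=0$ whenever $x_e>0$,
and $i$ is saturated whenever $z_i>0$.
\end{lemma}

In particular, an optimal $z$ has $z_i\leq w_{\max}$, since a node
with $z_i>0$ lies on an edge of slack zero.

The next lemma is needed only to supply a positive gap. It is an
instance of classical facts about strict complementarity \cite{gt} and
extreme fractional matchings \cite{bal}.

\begin{lemma}\label{lem:strict}
If the LP has a unique optimum $x$, then there are an optimal $z$ and
an $\epsilon>0$ such that $s_e\geq\epsilon$ whenever $x_e=0$, and
$z_i\geq\epsilon$ whenever $i$ lies on a fractional edge.
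\end{lemma}

\noindent\emph{Proof:} See the appendix.

\section{Max-Product for Weighted Matching}

The maximum weight matchings are the modes of
\[
p(x)\ \propto\ \prod_{i\in V}
\mathbf 1_{\{\sum_{j\in\mN(i)}x_{ij}\leq1\}}
\prod_{e\in E}\exp(w_ex_e)
\]
on $\{0,1\}^E$. As in \cite{san}, max-product runs on the factor graph
\cite{kfl} of $p$, whose variables are the edges of $G$ and whose
factors are its nodes. All messages start out uniform.

Let $a_{i\to j}=\log(m[0]/m[1])$, where $m$ is the message from node
$i$ to edge $(i,j)$. Edge $(k,i)$ passes on to node $i$ a message that
favors $1$ over $0$ by the factor $\exp(w_{ik}-a_{k\to i})$. If
$x_{ij}=1$, all other edges at $i$ must be $0$, while if $x_{ij}=0$
one of them may be $1$. The synchronous updates are therefore
\begin{equation}\label{eq:a}
a^{t+1}_{i\to j}=\max\Big\{0,\
\max_{k\in\mN(i)-j}\big(w_{ik}-a^t_{k\to i}\big)\Big\},
\end{equation}
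starting from $a^1=0$. A maximum or minimum over an empty set of
neighbors is omitted. The beliefs $b^t_{ij}[1]$ and $b^t_{ij}[0]$ have
log-ratio
\begin{equation}\label{eq:beta}
\beta^t_{ij}=w_{ij}-a^t_{i\to j}-a^t_{j\to i}.
\end{equation}
We call this number the \emph{belief}. An edge is assigned $1$ if its
belief is positive and $0$ if it is negative.

\subsection{Asynchronous Updates}

Computation trees enter only as a record of the update schedule. The
full tree $\oT_e(1)$ is the edge $e$, whose two endpoints form level
$1$ and count as each other's parent. To form $\oT_e(t+1)$, take each
node at level $t$, say a copy of $i$ whose parent is a copy of $j$,
and give it one child for each $k\in\mN(i)-j$.

Under any schedule, the updates that feed into a belief at $e$ form a
subtree $T$ of a full tree, containing $e$. That belief, $\beta_e(T)$,
is found by applying (\ref{eq:a}) from the leaves upward, each node
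using its children in $T$, and then applying (\ref{eq:beta}). Thus
$\beta_e(\oT_e(t))=\beta^t_e$. We call $T$ \emph{full up to depth $t$}
if it contains $\oT_e(t)$.

\begin{lemma}\label{lem:async}
If $T$ is full up to depth $t$, then $\beta_e(T)$ lies between
$\beta^t_e$ and $\beta^{t+1}_e$.
\end{lemma}

\noindent\emph{Proof:}
All messages are nonnegative, so a message sent from level $t$ lies
between the corresponding entries of $a^1=0$ and $a^2$. Nodes at
levels less than $t$ have all their children, and (\ref{eq:a}) is
nonincreasing in each input. Each move up one level therefore advances
both bounds by one time step and swaps their order. At level $1$ the
bounds are $a^t$ and $a^{t+1}$, in the same order at both ends of $e$.
Now apply (\ref{eq:beta}). \eop

\section{Equivalence of Max-Product and LP Relaxation}

We adopt the terminology of \cite{san}.
\begin{enumerate}
\item The relaxation is \emph{tight} if the LP has a unique optimum
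  and this optimum is a matching $M^*$. Otherwise it is \emph{loose}.
\item Max-product \emph{converges} if, for some $t$, each edge gets
  the same assignment from all its trees that are full up to depth
  $t$.
\item Relative to an optimal matching $M^*$, a belief at $e$ is
  \emph{correct} if it is positive and $e\in M^*$, or negative and
  $e\notin M^*$. It is \emph{incorrect} if it has the opposite sign. A
  zero belief is a \emph{tie}.
\end{enumerate}

Fix optimal solutions $x$ and $z$, and measure the messages from $z$:
\[
r^t_{i\to j}=z_i-a^t_{i\to j}.
\]
Then $r^1_{i\to j}=z_i$, and (\ref{eq:a}) and (\ref{eq:beta}) become
\begin{align}
r^{t+1}_{i\to j}&=\min\Big\{z_i,\
 \min_{k\in\mN(i)-j}\big(s_{ik}-r^t_{k\to i}\big)\Big\},
 \label{eq:r}\\
\beta^t_{ij}&=r^t_{i\to j}+r^t_{j\to i}-s_{ij}.\label{eq:br}
\end{align}
Both directions rest on the following observation. Here and below, a
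statement about an edge $(i,j)$ applies to both of its orientations.

\begin{lemma}\label{lem:step}
For every edge $(i,j)$ and every $t\geq1$:
\begin{enumerate}
\item[(a)] If $x_{ij}>0$, then $x_{ik}<1$ for all $k\in\mN(i)-j$.
\item[(b)] If $x_{ij}<1$, then either $z_i=0$ and
  $r^{t+1}_{i\to j}\leq0$, or some $k\in\mN(i)-j$ has $x_{ik}>0$ and
  $r^{t+1}_{i\to j}\leq-r^t_{k\to i}$.
\end{enumerate}
\end{lemma}

\noindent\emph{Proof:}
Part (a) follows from the constraint at $i$. In (b), if $z_i>0$ then
$i$ is saturated, so some $k\neq j$ has $x_{ik}>0$ and hence
$s_{ik}=0$. Both bounds can now be read off (\ref{eq:r}). \eop

\subsection{Max-Product Converges when the LP is Tight}

If the relaxation is tight, Lemma \ref{lem:strict} provides an optimal
$z$ and an $\epsilon>0$ with
\begin{equation}\label{eq:gap}
s_e\geq\epsilon\quad\text{for all }e\notin M^*.
\end{equation}
Not every dual optimum has such a gap (cf.\ \cite{bbcz}). The theorem
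applies to any that does.

\begin{theorem}\label{thm:tight}
Let the relaxation be tight, and let an optimal $z$ and $\epsilon>0$
satisfy (\ref{eq:gap}). Consider trees that are full up to depth $t$.
If $t\geq2w_{\max}/\epsilon$, no belief is incorrect. If
$t>2w_{\max}/\epsilon$, every belief is correct.
\end{theorem}

\noindent\emph{Proof:}
Put $g_t=\min\{t\epsilon/2-w_{\max},\ \epsilon/2\}$, so that
\begin{equation}\label{eq:g}
g_{t+1}\leq\epsilon/2+\min\{0,g_t\}.
\end{equation}
We show by induction that
\begin{align}
r^t_{i\to j}&\geq\min\{z_i,g_t\}&&\text{if }(i,j)\in M^*,
  \label{eq:in}\\
r^t_{i\to j}&\leq\epsilon/2-g_t&&\text{if }(i,j)\notin M^*.
  \label{eq:out}
\end{align}
Both hold at $t=1$, because $r^1_{i\to j}=z_i\leq w_{\max}$. Assume
them at time $t$.

If $(i,j)\in M^*$, every other edge $(i,k)$ is outside $M^*$, so
\[
s_{ik}-r^t_{k\to i}\ \geq\ \epsilon/2+g_t\ \geq\ g_{t+1}.
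\]
By (\ref{eq:r}), this gives (\ref{eq:in}) at time $t+1$. If
$(i,j)\notin M^*$, then Lemma \ref{lem:step}(b), (\ref{eq:in}) and
$z\geq0$ give
\[
r^{t+1}_{i\to j}\ \leq\ -\min\{0,g_t\}\ \leq\ \epsilon/2-g_{t+1},
\]
which completes the induction.

Substituting in (\ref{eq:br}), we obtain
\begin{align*}
\beta^t_{ij}&\geq\min\{z_i,g_t\}+\min\{z_j,g_t\}
  &&\text{on }M^*,\\
\beta^t_{ij}&\leq-2g_t&&\text{off }M^*.
\end{align*}
On $M^*$ we have $z_i+z_j=w_{ij}>0$, since dropping an edge of weight
zero would give a second optimum. So no $\beta^t_e$ is incorrect when
$g_t\geq0$, and all are correct when $g_t>0$. These are the two
conditions on $t$ in the statement. As $g_{t+1}\geq g_t$, Lemma
\ref{lem:async} extends the conclusion to all trees full up to depth
$t$. \eop

The statement in \cite{san} does not single out the case
$t=2w_{\max}/\epsilon$, but a tie can occur there. The path with
weights $3,1,2,2,2,1,3$ has a tight relaxation, with
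$z=(0,3,0,2,2,0,3,0)$ and $\epsilon=2$. At $t=3$ the belief of its
middle edge is $2-1-1=0$.

\subsection{Max-Product Oscillates when the LP is Loose}

We first record what Lemma \ref{lem:step} gives with no assumption on
the LP.

\begin{prop}\label{prop:parity}
For any optimal $x$ and $z$:
\begin{enumerate}
\item If $t$ is odd and $x_{ij}>0$, then $r^t_{i\to j}\geq0$ and
  $\beta^t_{ij}\geq0$.
\item If $t$ is even and $x_{ij}<1$, then $r^t_{i\to j}\leq0$ and
  $\beta^t_{ij}\leq0$.
\end{enumerate}
\end{prop}

\noindent\emph{Proof:}
We prove the bounds on $r$ by induction, starting from
$r^1_{i\to j}=z_i\geq0$. The step from odd $t$ to $t+1$ is Lemma
\ref{lem:step}(b). If $t$ is even and $x_{ij}>0$, then by Lemma
\ref{lem:step}(a) every $r^t_{k\to i}$ in (\ref{eq:r}) is at most $0$,
so every term of the minimum is nonnegative. The bounds on $\beta$
follow from (\ref{eq:br}), since $s_{ij}\geq0$, with equality when
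$x_{ij}>0$. \eop

Both parts apply to a fractional edge, so its belief must oscillate or
tie. It remains to rule out ties. For this we assume, as \cite{san}
does, that the LP optimum is unique.

\begin{theorem}\label{thm:loose}
Let the relaxation be loose, with a unique optimum $x$. There is an
$\epsilon>0$ such that every fractional edge $e$ has
\[
\beta^t_e\geq2\epsilon\ \text{ for odd }t,\qquad
\beta^t_e\leq-2\epsilon\ \text{ for even }t.
\]
Hence max-product does not converge, and there are full trees of
arbitrarily large depth whose beliefs are incorrect.
\end{theorem}

\noindent\emph{Proof:}
Take $z$ and $\epsilon$ from Lemma \ref{lem:strict}. We claim that on
fractional edges $r^t_{i\to j}\geq\epsilon$ for odd $t$, and
$r^t_{i\to j}\leq-\epsilon$ for even $t$. At $t=1$ this says
$z_i\geq\epsilon$. Assume the claim at time $t$, and let $(i,j)$ be
fractional. By Lemma \ref{lem:step}(a), every other edge $(i,k)$ is
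fractional or has $x_{ik}=0$.

Let $t$ be odd. Since $z_i>0$, Lemma \ref{lem:step}(b) gives a
fractional edge $(i,k)$ with
$r^{t+1}_{i\to j}\leq-r^t_{k\to i}\leq-\epsilon$.

Let $t$ be even. If $(i,k)$ is fractional, then
$r^t_{k\to i}\leq-\epsilon$. If $x_{ik}=0$, then $s_{ik}\geq\epsilon$,
and $r^t_{k\to i}\leq0$ by Proposition \ref{prop:parity}. Also
$z_i\geq\epsilon$. So every term in (\ref{eq:r}) is at least
$\epsilon$, which proves the claim.

Fractional edges have slack zero, so (\ref{eq:br}) gives the stated
bounds. Since $x$ is not integral, a fractional edge exists. Its
assignment changes at every step, and so its belief is incorrect at
every second step. \eop

\section{Discussion}

Proposition \ref{prop:parity} says that, in the original variables,
messages along edges with $x_e>0$ are at most the sender's dual value
at odd times, and messages along edges with $x_e<1$ are at least that
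value at even times. A fractional edge is subject to both bounds. When
the relaxation is tight, the slack $\epsilon$ instead wears down the
initial error, by $\epsilon$ every two steps.

The proof also covers two refinements in the spirit of \cite{smw}.
First, if convergence is required to be free of ties, no uniqueness
assumption is needed. A loose LP always has an optimum with a
fractional edge, because its set of optima is convex, and Proposition
\ref{prop:parity} applies to that edge. Second, the convergence time
can be stated without the dual. In the tight case let $c$ be the
infimum of $w\cdot(x-y)/\|x-y\|_1$ over feasible $y\neq x$. Changing
each weight by at most $c$ leaves $x$ optimal, so the construction in
the appendix works with $\epsilon=c$. All beliefs are thus correct
beyond depth $2w_{\max}/c$.

\appendix

\noindent{\bf Proof of Lemma \ref{lem:strict}}

Let $F$ be the set of fractional edges and $S$ the set of their
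endpoints. Both are empty in the tight case.

We first show that every node of $S$ is saturated. Let $S_1$ be the
set of saturated nodes in $S$. If $|S_1|<|F|$, some nonzero vector $d$
supported on $F$ sums to zero at every node of $S_1$. For small
$\eta>0$ the points $x\pm\eta d$ are then feasible, and one is at
least as good as $x$, contrary to uniqueness. So $|S_1|\geq|F|$. Each
node of $S_1$ meets at least two edges of $F$, because its edge values
sum to $1$. These nodes therefore account for all $2|F|$ ends of edges
in $F$, and $S_1=S$.

Now perturb the weights to
\[
w'_e=w_e+\epsilon\,\mathbf 1_{\{x_e=0\}}-\epsilon\,|e\cap S|.
\]
Under $w$, the point $x$ is strictly better than each of the finitely
many other vertices of the feasible polytope. It therefore stays
optimal under $w'$ for small $\epsilon>0$. Let $z'$ be an optimal dual
solution for $w'$, with slacks $s'$, and put
$z_i=z'_i+\epsilon\,\mathbf 1_{\{i\in S\}}$. The slacks of $z$ under
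$w$ are
\[
s_e=s'_e+\epsilon\,\mathbf 1_{\{x_e=0\}}.
\]
So $z$ is feasible and satisfies the required bounds. We have raised
slacks only where $x_e=0$, and dual values only at saturated nodes, so
$z$ is optimal by Lemma \ref{lem:cs}. \eop

\end{document}
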